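\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\La}{\Lambda}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\kk}{\mathcal{C}}
\newcommand{\Ff}{\mathcal{G}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Hh}{\mathcal{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[Sampling via the residue theorem]{Sampling for ratios of exponential polynomials via the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
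We give a short proof of the sampling theorems of Ulanovskii and Zlotnikov for quasi shift-invariant spaces generated by ratios of exponential polynomials, with or without a Gaussian factor. One contour integral gives an explicit reconstruction formula whose kernel has Gaussian decay, and the sampling inequalities follow for all $p\in[1,\infty]$ at once. The proof uses no uniqueness theorem, weak limits or Wiener-type lemma, and it shows that the shifts of the generator need not be assumed stable. We also recover the sharpness of the density conditions and the results on Gabor frames.
\end{abstract}

\maketitle

\section{Introduction and main results}

We call a set $\Gamma\subset\R$ \emph{$\delta$-separated} if its distinct points are at least $\delta$ apart, and \emph{separated} if this holds for some $\delta>0$. Let $\Ff$ be a continuous function on $\R$ with exponential decay, and let $1\le p\le\infty$. The quasi shift-invariant space with generator $\Ff$ is
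$$
V^p_\Gamma(\Ff):=\Big\{f=\sum_{\gamma\in\Gamma}c_\gamma\Ff(\,\cdot-\gamma):\ \{c_\gamma\}\in l^p(\Gamma)\Big\}.
$$
Its elements are bounded and continuous, and they belong to $L^p(\R)$. The choice $\Gamma=\Z$ gives the usual shift-invariant space.

Sampling in these spaces is closely tied to Gabor frames. Sharp results on one or both problems are known for
\begin{itemize}
\item the Gaussian \cite{Lyu,SW,BBG};
\item totally positive functions \cite{GS,GRS1,DGLST};
\item the hyperbolic secant and its asymmetric versions \cite{GRS2,BB};
\item ratios of exponential polynomials, possibly multiplied by a Gaussian \cite{UZ}.
\end{itemize}
The last case, due to Ulanovskii and Zlotnikov, is the subject of this note. We give a direct proof of their sampling theorems under weaker hypotheses.

\subsection{Sampling sets and Beurling densities}

A separated set $\La\subset\R$ is a \emph{sampling set} for $V^p_\Gamma(\Ff)$ if there are $A,B>0$ with
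$$
A\|f\|_p\le\|f|_\La\|_{l^p(\La)}\le B\|f\|_p,\quad f\in V^p_\Gamma(\Ff).
$$
The lower and upper Beurling densities of $\La$ are
$$
D^-(\La):=\lim_{r\to\infty}\inf_{|I|=r}\frac{\#(\La\cap I)}{r},\qquad
D^+(\La):=\lim_{r\to\infty}\sup_{|I|=r}\frac{\#(\La\cap I)}{r},
$$
where $I$ runs over intervals.

\subsection{Classes \texorpdfstring{$\Kk(\alpha)$ and $\kk(\alpha)$}{K(a) and C(a)}}

Fix $\alpha>0$. Let $\Rr=P/Q$, where $P,Q$ are non-zero coprime complex polynomials and $Q$ has no zeros on $[0,\infty)$. The following classes were introduced in \cite{UZ}.

\begin{definition}
The class $\Kk(\alpha)$ is formed by the functions $\Ff(z)=\Rr(e^{\alpha z})$ for which $P(0)=0$ and $\deg P<\deg Q$. The class $\kk(\alpha)$ is formed by all functions $\Ff(z)=e^{-\alpha z^2/2}\Rr(e^{\alpha z})$. In both cases $q(\Ff):=\deg Q$. For $\Ff\in\Kk(\alpha)$, we write $k(\Ff)$ for the largest $k\in\N$ such that
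\begin{equation}\label{sym}
\Ff\Big(z+\frac{2\pi i}{k\alpha}\Big)=\omega\,\Ff(z)\quad\text{with some constant }\omega.
\end{equation}
\end{definition}

All these generators satisfy $|\Ff(x)|\le Ce^{-\alpha|x|}$ on $\R$. The basic examples are the Gaussian, with $q=0$, and the hyperbolic secant $\Hh(x)=e^x/(e^{2x}+1)\in\Kk(1)$, with $q=k=2$.

\subsection{Sampling theorems}

Our main purpose is to prove the following two statements.

\begin{theorem}\label{T1}
Let $\Ff\in\Kk(\alpha)$, and let $\La,\Gamma\subset\R$ be separated sets with
$$
D^-(\La)>\frac{q(\Ff)}{k(\Ff)}D^+(\Gamma).
$$
Then, for all $p\in[1,\infty]$, the set $\La$ is a sampling set for $V^p_\Gamma(\Ff)$.
\end{theorem}

\begin{theorem}\label{T2}
Let $\Ff\in\kk(\alpha)$, and let $\La\subset\R$ be a separated set with
$$
D^-(\La)>q(\Ff)+1.
$$
Then, for all $p\in[1,\infty]$, the set $\La$ is a sampling set for $V^p_\Z(\Ff)$.
\end{theorem}

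These are Theorems 1.8 and 1.11(i) of \cite{UZ}, with one hypothesis removed. It is assumed there that the $\Gamma$-shifts of $\Ff$ are \emph{stable}, that is, for each $p$ the norm $\|\sum c_\gamma\Ff(\cdot-\gamma)\|_p$ is equivalent to $\|\{c_\gamma\}\|_{l^p}$. Stability does fail for some generators in each class, see \cite[Section~3]{UZ}.

Both theorems are quick consequences of a reconstruction formula.

\begin{theorem}\label{T3}
Assume the hypotheses of Theorem \ref{T1}, or those of Theorem \ref{T2} with $\Gamma=\Z$. There are $C,\varepsilon>0$ and numbers $a_\lambda(x)$, $\lambda\in\La$, $x\in\R$, such that
\begin{equation}\label{rec}
f(x)=\sum_{\lambda\in\La}a_\lambda(x)f(\lambda),\qquad |a_\lambda(x)|\le Ce^{-\varepsilon(x-\lambda)^2},
\end{equation}
for every $f\in V^\infty_\Gamma(\Ff)$. The same $C$ and $\varepsilon$ serve for all translates of $\La$.
\end{theorem}

For completeness, we include short proofs that the density conditions are sharp \cite[Theorems 1.10 and 1.11(ii)]{UZ}.

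\begin{theorem}\label{T4}
Let $\alpha>0$ and $N\in\N$. In each of the following cases there is a generator $\Ff$ with stable $\Z$-shifts such that some non-zero $f\in V_\Z^\infty(\Ff)$ vanishes on a separated set $\La$:
\begin{enumerate}
\item[(i)] $\Ff\in\Kk(\alpha)$ is a real linear combination of $N$ translates of $\Hh(\alpha x)$, $q(\Ff)=2N$, $k(\Ff)=2$, and $D^-(\La)=N$;
\item[(ii)] $\Ff\in\kk(\alpha)$, $q(\Ff)=N$, and $D^-(\La)=N+1$.
\end{enumerate}
\end{theorem}

\subsection{Gabor frames}

Put $\Ff_{\lambda,n}(x):=e^{2\pi inx}\Ff(x-\lambda)$. The Gabor system $G(\Ff,\La\times\Z):=\{\Ff_{\lambda,n}:\lambda\in\La,\,n\in\Z\}$ is a \emph{frame} if $\sum_{\lambda,n}|\langle F,\Ff_{\lambda,n}\rangle|^2$ is equivalent to $\|F\|_2^2$ on $L^2(\R)$. With $\hat\Ff(\xi)=\int\Ff(x)e^{-2\pi ix\xi}dx$, consider the condition
\begin{equation}\label{vanish}
\text{there is no }\theta\in\R\text{ such that }\hat\Ff(\theta+n)=0\text{ for all }n\in\Z.
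\end{equation}
We also recover \cite[Theorem 1.13]{UZ}.

\begin{theorem}\label{T5}
Set $D(\Ff):=q(\Ff)/k(\Ff)$ for $\Ff\in\Kk(\alpha)$, and $D(\Ff):=q(\Ff)+1$ for $\Ff\in\kk(\alpha)$.
\begin{enumerate}
\item[(i)] If $\Ff$ satisfies \eqref{vanish} and $\La$ is separated with $D^-(\La)>D(\Ff)$, then $G(\Ff,\La\times\Z)$ is a frame.
\item[(ii)] In each of the two classes, {\rm(i)} becomes false if the equality $D^-(\La)=D(\Ff)$ is allowed.
\end{enumerate}
\end{theorem}

\subsection{Relation to earlier proofs}

The proof in \cite{UZ} has three stages. First, a uniqueness theorem is obtained from Jensen's formula. This requires comparing the numbers of zeros and poles of $f$ in large discs and estimating $f$ on circles that avoid the poles. Next, Beurling's method of weak limits \cite{Beu} gives sampling for $p=\infty$. Finally, a Wiener-type lemma for matrices with off-diagonal decay \cite[Proposition A.1]{GOR} gives the other values of $p$.

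We replace all three stages by one contour integral over a period strip. It is applied to a single shift of $\Ff$, so the series for $f$ is never continued off the real line. The only estimate needed is an elementary bound for an infinite product.

Several of the ideas are borrowed. Periodicity in the imaginary direction was exploited in \cite{GRS1,GRS2,UZ}. Products like \eqref{prod} below, estimates like those in Lemma \ref{L1}, and the associated Lagrange series are standard in the theory of small Fock spaces \cite{BL,BDHK}. That theory was applied to the Gaussian in \cite{BBG} and to secant type functions, with integer shifts, in \cite{BB}. Sampling inequalities were derived from Lagrange-type formulas in \cite{Lyu,SW}, and from explicit left inverses in \cite{GS}. Formula \eqref{rec} is a balayage in the sense of Beurling \cite{Beu}. What we add is the observation that the quotient of two such products, one built from the poles and one from $\La\cup\{x\}$, has Gaussian decay, and that its residues already give \eqref{rec}.

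\subsection{Structure of the paper}

Section \ref{S2} contains the product estimate, and Section \ref{S3} the contour integral and the proof of Theorem \ref{T3}. Theorems \ref{T1} and \ref{T2} are deduced in Section \ref{S4}. These three sections use nothing beyond the residue theorem. Theorems \ref{T4} and \ref{T5} are proved in Sections \ref{S5} and \ref{S6}.

\section{Preliminaries}\label{S2}

The letter $C$ stands for positive constants that may change from line to line, and $t_+:=\max\{t,0\}$. For a separated set $S\subset\R$, put
\begin{equation}\label{prod}
E_S(z):=\prod_{s\in S,\ s\ge0}(1-e^{z-s})\prod_{s\in S,\ s<0}(1-e^{s-z}).
\end{equation}
This is a $2\pi i$-periodic entire function. Its zeros are simple and form the set $S+2\pi i\Z$. Its size is governed by
$$
N_S(t):=\sum_{s\in S,\ s\ge0}(t-s)_++\sum_{s\in S,\ s<0}(s-t)_+,\quad t\in\R.
$$
Note that $N_S(t)=\int_0^{|t|}\#(S\cap I_r)\,dr$, where $I_r=[0,r]$ if $t\ge0$ and $I_r=[-r,0)$ if $t<0$.

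\begin{lemma}\label{L1}
Let $S$ be $\delta$-separated and let $\eta>0$. There is $C=C(\delta,\eta)$ such that
\begin{enumerate}
\item[(i)] $|E_S(z)|\le Ce^{N_S(\re z)}$ for all $z\in\Cc$;
\item[(ii)] $|E_S(z)|\ge C^{-1}e^{N_S(\re z)}$ if $\dist(z,S+2\pi i\Z)\ge\eta$;
\item[(iii)] $C^{-1}e^{N_S(s)}\le|E_S'(s)|\le Ce^{N_S(s)}$ for $s\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=t+iy$ and $u_s:=e^{-|t-s|+iy}$. Apply the identity $|1-e^\zeta|=e^{\re\zeta}|1-e^{-\zeta}|$ to those factors in \eqref{prod} for which $\re\zeta>0$. This gives
$$
|E_S(z)|=e^{N_S(t)}\prod_{s\in S}|1-u_s|,\qquad\text{where}\quad\sum_{s\in S}|u_s|\le\frac{2}{1-e^{-\delta}}.
$$
Now (i) follows from $|1-u_s|\le e^{|u_s|}$. In case (ii) the points $-|t-s|+iy$ are at distance at least $\eta$ from $2\pi i\Z$, so $|1-u_s|\ge\kappa$ with some $\kappa=\kappa(\eta)>0$. Hence
$$
\frac1{|1-u_s|}\le1+\frac{|u_s|}{|1-u_s|}\le e^{|u_s|/\kappa},
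$$
and (ii) follows. Finally, $|E_S'(s)|=|E_{S\setminus\{s\}}(s)|$ and $N_{S\setminus\{s\}}(s)=N_S(s)$. So (iii) follows from (i) and (ii), applied to $S\setminus\{s\}$ with $\eta=\delta$.
\end{proof}

\section{Reconstruction formula}\label{S3}

\subsection{Periodic functions}

Fix separated sets $\La,\Gamma$, a number $\tau>0$, and points $w_1,\dots,w_m\in\Cc$ with $\im w_j\notin(2\pi/\tau)\Z$. Repetitions are allowed, and so is $m=0$. We call a meromorphic function $h$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $h$ is $2\pi i/\tau$-periodic;
\item[(b)] $h(z)\prod_{j=1}^m(1-e^{\tau(z-\gamma-w_j)})$ is entire for some $\gamma\in\Gamma$;
\item[(c)] $|h(z)|\le e^{K|\re z|}$ for some $K=K(h)$ and all $z$ with $|\re z|$ large.
\end{enumerate}
In particular, $h$ has no real poles.

\begin{proposition}\label{P}
Let $0<\sigma<D^-(\La)-mD^+(\Gamma)$. For each $x\in\R$ there are numbers $b_\lambda(x)$ such that every admissible $h$ satisfies
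$$
h(x)=\sum_{\lambda\in\La}b_\lambda(x)h(\lambda),\qquad|b_\lambda(x)|\le Ce^{-\tau\sigma(x-\lambda)^2/2}.
$$
The constant $C$ does not depend on $x$ and is the same for all translates of $\La$.
\end{proposition}

\begin{proof}
Using the variable $\tau z$, which replaces $\sigma$ by $\sigma/\tau$, we may assume that $\tau=1$. Let $\La$ and $\Gamma$ be $\delta$-separated. Choose $d_-<D^-(\La)$ and $d_+>D^+(\Gamma)$ with $d_--md_+>\sigma$. There is $C_0$ such that, for all bounded intervals $I$,
\begin{equation}\label{count}
\#(\La\cap I)\ge d_-|I|-C_0,\qquad\#(\Gamma\cap I)\le d_+|I|+C_0.
\end{equation}
The constants $C$ below depend only on $\delta,\sigma,d_\pm,C_0$ and the $w_j$. These data do not change when $\La$ or $\Gamma$ is translated, so we may assume that $x=0$.

Put
$$
S:=\{0\}\cup\{\lambda\in\La:|\lambda|\ge\delta\},\qquad M(z):=\prod_{j=1}^mE_\Gamma(z-w_j).
$$
The set $S$ is $\delta$-separated and contains all but at most two points of $\La$. Integrating \eqref{count}, we get
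$$
N_S(t)\ge\frac{d_-t^2}{2}-C|t|,\qquad N_\Gamma(t)\le\frac{d_+t^2}{2}+C|t|.
$$
Since $d_--md_+>\sigma$, Lemma \ref{L1}(i) yields
\begin{equation}\label{key}
|M(z)|\,e^{-N_S(t)}\le Ce^{-\sigma t^2/2},\quad t=\re z.
\end{equation}
Also $|M(0)|\ge C^{-1}$ by Lemma \ref{L1}(ii), because $N_\Gamma\ge0$ and the distance from $-w_j$ to $\Gamma+2\pi i\Z$ is at least $\dist(\im w_j,2\pi\Z)>0$. Therefore, by Lemma \ref{L1}(iii) and $N_S(0)=0$, the numbers $\rho_s:=M(s)/E_S'(s)$ satisfy
\begin{equation}\label{rho}
|\rho_s|\le Ce^{-\sigma s^2/2}\quad(s\in S),\qquad|\rho_0|\ge C^{-1}.
\end{equation}

Let $h$ be admissible. By (b), the function $hM$ is entire. So in the strip $|\im z|\le\pi$ the function $hM/E_S$ has at most simple poles at the points $s\in S$, with residues $\rho_sh(s)$, and no other singularities. Integrate it over the boundary of the rectangle
$$
t_1\le\re z\le t_2,\quad|\im z|\le\pi,\qquad\text{where }t_1,t_2\in S+\delta/2.
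$$
The horizontal sides cancel by periodicity. The vertical sides are at distance at least $\delta/2$ from $S+2\pi i\Z$. By (c), \eqref{key} and Lemma \ref{L1}(ii), the integrand on the side $\re z=t_l$ is at most $Ce^{K|t_l|-\sigma t_l^2/2}$ when $|t_l|$ is large. Letting $t_1\to-\infty$ and $t_2\to+\infty$, we obtain
$$
\sum_{s\in S}\rho_sh(s)=0.
$$
In view of \eqref{rho}, it remains to put $b_\lambda(0):=-\rho_\lambda/\rho_0$ for $|\lambda|\ge\delta$, and $b_\lambda(0):=0$ otherwise.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

It suffices to find $a_\lambda(x)$ such that \eqref{rec} holds for every single shift $f=\Ff(\cdot-\gamma)$, $\gamma\in\Gamma$. Indeed, for bounded $\{c_\gamma\}$ the double series $\sum_{\lambda,\gamma}a_\lambda(x)c_\gamma\Ff(\lambda-\gamma)$ then converges absolutely and can be summed in either order.

Write $q=q(\Ff)$. Since $Q$ has no zeros on $[0,\infty)$, the function $\Ff$ has exactly $q$ poles modulo $2\pi i/\alpha$, counted with multiplicity, and it has no real poles.

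\medskip\noindent{\bf Case $\Ff\in\Kk(\alpha)$.} Put $k=k(\Ff)$ and $\tau=k\alpha$. By \eqref{sym}, the poles of $\Ff$ are invariant under the shift by $2\pi i/\tau$. Modulo this shift there are thus $m=q/k$ poles $w_1,\dots,w_m$, and $\im w_j\notin(2\pi/\tau)\Z$. Since $\omega^k=1$, we have $\omega=e^{2\pi i\beta/\tau}$ for some real $\beta$. Then every function
$$
h(z)=e^{-\beta z}\Ff(z-\gamma),\quad\gamma\in\Gamma,
$$
is admissible. Apply Proposition \ref{P} with any $\sigma\in(0,D^-(\La)-mD^+(\Gamma))$. It gives \eqref{rec} with $a_\lambda(x)=e^{\beta(x-\lambda)}b_\lambda(x)$ and any $\varepsilon<\tau\sigma/2$.

\medskip\noindent{\bf Case $\Ff\in\kk(\alpha)$, $\Gamma=\Z$.} Put $\tau=\alpha$ and $m=q$, and let $w_1,\dots,w_m$ be the poles of $\Ff$ modulo $2\pi i/\alpha$. Let $\nu$ be the integer part of $x$. Every function
$$
h(z)=e^{\alpha(z-\nu)^2/2}\Ff(z-n)=e^{\alpha(\nu^2-n^2)/2}\,e^{\alpha(n-\nu)z}\,\Rr(e^{\alpha(z-n)}),\quad n\in\Z,
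$$
is admissible. Apply Proposition \ref{P} with $\sigma\in(1,D^-(\La)-q)$. It gives the identity in \eqref{rec} with
$$
a_\lambda(x)=e^{\alpha(\lambda-\nu)^2/2-\alpha(x-\nu)^2/2}\,b_\lambda(x).
$$
Since $|\lambda-\nu|\le|\lambda-x|+1$, the estimate in \eqref{rec} holds with any $\varepsilon<\alpha(\sigma-1)/2$.\qed

\section{Proofs of the sampling theorems}\label{S4}

We prove Theorems \ref{T1} and \ref{T2} together. Let $f\in V^p_\Gamma(\Ff)\subset V^\infty_\Gamma(\Ff)$. As $\La$ is separated, \eqref{rec} gives
$$
|f(x)|\le C\sup_{\lambda\in\La}e^{-|x-\lambda|}|f(\lambda)|,\quad x\in\R.
$$
This settles the case $p=\infty$. For $p<\infty$ it implies
\begin{equation}\label{point}
|f(x)|^p\le C^p\sum_{\lambda\in\La}e^{-|x-\lambda|}|f(\lambda)|^p.
\end{equation}
Integrating in $x$, we get the lower bound $\|f\|_p^p\le2C^p\sum_{\lambda}|f(\lambda)|^p$.

For the upper bound, take $r>0$ so small that $r\Z$ satisfies the density condition of the theorem. Then \eqref{point} holds with $r\Z+t$ in place of $\La$, with a constant independent of $t$. Averaging over $t\in[0,r]$, we get
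$$
|f(x)|^p\le\frac{C^p}{r}\int_\R e^{-|x-y|}|f(y)|^p\,dy.
$$
Now sum over $x\in\La$ and use that $\sup_y\sum_{\lambda\in\La}e^{-|\lambda-y|}<\infty$. This proves both theorems. The sampling constants obtained are the same for all translates of $\La$.\qed

\section{Non-uniqueness sets}\label{S5}

In the last two sections we use the following special case of a theorem of Jia and Micchelli \cite[Theorem 3.5]{JM}: \emph{a continuous function $\Ff$ with exponential decay has stable $\Z$-shifts if and only if it satisfies \eqref{vanish}.}

\begin{proof}[Proof of Theorem \ref{T4}]
(i) Put
$$
\Ff(x):=\sum_{j=1}^N(-1)^j\,\Hh\big(\alpha(x-j/N)\big).
$$
The corresponding rational function $\Rr$ is odd and vanishes at $0$ and $\infty$. Its poles are the $2N$ simple poles $\pm ie^{\alpha j/N}$. Hence $\Ff\in\Kk(\alpha)$, $q(\Ff)=2N$ and $k(\Ff)=2$. Further,
$$
\hat\Ff(\xi)=\frac{\pi}{2\alpha\cosh(\pi^2\xi/\alpha)}\sum_{j=1}^N(-v)^j,\qquad v=e^{-2\pi i\xi/N}.
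$$
The last sum has only $N-1$ non-zero roots $v$, while $v$ takes $N$ values as $\xi$ runs over $\theta+\Z$. So \eqref{vanish} holds and the $\Z$-shifts are stable. In particular, the real function
$$
f(x):=\sum_{n\in\Z}(-1)^{Nn}\Ff(x-n)=\sum_{l\in\Z}(-1)^l\,\Hh\big(\alpha(x-l/N)\big)
$$
is not identically zero. Since $f(x+1/N)=-f(x)$, it vanishes on a translate of $\frac1N\Z$.

(ii) We use the sign change argument of \cite[Section 5]{UZ}, with one multiple pole instead of several simple ones. For $j=0,\dots,N$ put
$$
g_j(z):=\frac{e^{-\alpha z^2/2}}{(1+e^{\alpha z})^j},\qquad\psi_j(z):=\sum_{n\in\Z}(-1)^{(N+1)n}g_j(z-n).
$$
The function $\psi_0$ is entire, and it is non-zero because the Gaussian satisfies \eqref{vanish}. For $j\ge1$, the function $\psi_j$ is meromorphic with a pole of exact order $j$ at $\pi i/\alpha$, where only the term $n=0$ is singular. Thus $\psi_0,\dots,\psi_N$ are linearly independent on $[0,1)$, where they are real. Hence there are points $x_0<\dots<x_N$ in $[0,1)$ and real numbers $A_j$ such that $f:=\sum A_j\psi_j$ satisfies $f(x_l)=(-1)^l$ for $0\le l\le N$.

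Since $f(x+1)=(-1)^{N+1}f(x)$, the alternation continues at $x_{N+1}:=x_0+1$. So $f$ has at least $N+1$ zeros in $(x_0,x_0+1)$, and it vanishes on a $1$-periodic set of density $N+1$.

We have $f\in V_\Z^\infty(\Ff)$, where $\Ff:=\sum A_jg_j\in\kk(\alpha)$ and $q(\Ff)\le N$. Theorem \ref{T2} forces $q(\Ff)=N$, so $\Ff$ has a pole at $\pi i/\alpha$. If $\hat\Ff$ vanished on $\theta+\Z$, then $\sum_ne^{2\pi i\theta n}\Ff(z-n)$ would be identically zero by Poisson summation. But this sum has a pole at $\pi i/\alpha$. Hence \eqref{vanish} holds.
\end{proof}

\section{On Gabor frames}\label{S6}

\begin{proof}[Proof of Theorem \ref{T5}]
We use the standard periodization argument, cf.\ \cite[Theorem 2.3]{GRS1}. For $F\in L^2(\R)$ and almost every $x\in[0,1)$, put
$$
f_x:=\sum_{j\in\Z}\overline{F(x-j)}\,\Ff(\,\cdot-j)\in V^2_\Z(\Ff).
$$
Parseval's identity for the $1$-periodization of $F\,\overline{\Ff(\cdot-\lambda)}$ gives
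\begin{equation}\label{gab}
\sum_{\lambda\in\La}\sum_{n\in\Z}|\langle F,\Ff_{\lambda,n}\rangle|^2=\int_0^1\sum_{\lambda\in\La}|f_x(x-\lambda)|^2\,dx.
\end{equation}

(i) The sets $x-\La$ are translates of $-\La$. By Section \ref{S4}, the integrand in \eqref{gab} is equivalent to $\|f_x\|_2^2$, uniformly in $x$. By \eqref{vanish}, $\|f_x\|_2^2$ is equivalent to $\sum_j|F(x-j)|^2$, whose integral over $[0,1)$ is $\|F\|_2^2$.

(ii) Take $\Ff$, $\La$ and $f=\sum c_n\Ff(\cdot-n)$ from either part of the proof of Theorem \ref{T4}. Then $|c_n|=1$, $f|_\La=0$ and $D^-(-\La)=D(\Ff)$. Suppose that $G(\Ff,(-\La)\times\Z)$ has a lower frame bound $A>0$. For $L\in\N$ and $0<\eta<1$, put
$$
\varphi_L:=\sum_{|n|\le L}c_n\Ff(\,\cdot-n),\qquad F:=\sum_{|n|\le L}\overline{c_n}\,{\bf 1}_{[-n,-n+\eta]}.
$$
Apply \eqref{gab} to $F$ and the set $-\La$, divide by $\eta$, and let $\eta\to0$. This gives
$$
\sum_{\lambda\in\La}|\varphi_L(\lambda)|^2\ge A(2L+1).
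$$
On the other hand, $|\varphi_L(\lambda)|\le Ce^{-\alpha||\lambda|-L|}$ for $\lambda\in\La$. This is clear for $|\lambda|\ge L$, and for $|\lambda|<L$ it follows from $\varphi_L(\lambda)=-\sum_{|n|>L}c_n\Ff(\lambda-n)$. So the sum above stays bounded as $L\to\infty$, a contradiction.
\end{proof}

\end{document}
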